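# A distribution-free law of large numbers and a global algorithm for Fréchet means of persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every distribution on persistence diagrams with finite second moment $M$, an empirical Fréchet mean of $n$ samples has expected excess Fréchet cost at most $CMn^{-1/2}\log^4 n$, where $C$ is an absolute constant. No assumption is made on the number or location of the points, or on uniqueness of the mean. The rate is minimax optimal up to the logarithm. We also give a deterministic algorithm that finds a diagram within $\varepsilon M$ of the global minimum of the Fréchet function, in near-linear time for fixed $\varepsilon$. Both upper bounds extend, with weaker exponents, to every $p$-Wasserstein metric with $1\le p<\infty$.

## 1. Introduction

Let $d$ be the $L^2$-Wasserstein distance between persistence diagrams, as in [16]. Put $|X|=d(X,\emptyset)$, and let $\mathcal D$ be the separable metric space of countable diagrams with $|X|<\infty$. Let $X,X_1,\dots,X_n$ be i.i.d. in $\mathcal D$, with $n\ge2$. Write $P_ng(X)=\frac1n\sum_i g(X_i)$, and set

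$$F(Y)=\mathbb E\,d(X,Y)^2,\qquad F_n(Y)=P_n\,d(X,Y)^2,\qquad M=F(\emptyset),\qquad M_n=F_n(\emptyset).$$

Minimizers of $F$ and $F_n$ are the population and empirical Fréchet means. We ask how many samples are needed to minimize $F$, and whether the minimization can be done efficiently.

### Previous results

*Statistics.* Turner, Mileyko, Mukherjee and Harer [16] proved a convergence rate for local minima when the law is uniform on finitely many finite diagrams. Their result depends on the number of these diagrams and on a separation radius. They asked for a law of large numbers for general laws, and for extensions to the other Wasserstein metrics.

Divol and Lacombe [9] proved existence and consistency for general laws, without a rate. Cao and Monod [7] obtained a rate for finitely supported laws admitting a "flat grouping", a separation condition that forces uniqueness. General rates in metric spaces [1, 12] require entropy bounds, variance inequalities or extendable geodesics. These are unavailable in general here: balls in $\mathcal D$ are not totally bounded, and means need not be unique. Sampling bounds for related optimal transport barycenters [6, 15] grow with the number of support points.

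*Computation.* The algorithm of [16] is a local search. Returning the best input diagram gives a constant-factor approximation. Convex relaxations [11] and the polynomial-time algorithms for barycenters of measures [2, 17] return fractional masses, so their outputs need not be diagrams.

Exact computation is NP-hard even for three diagrams. Indeed, it is NP-hard to split three planar point sets of equal size into transversal triples of least total variance [5]. This becomes the Fréchet problem when the points are translated far from the diagonal.

### New results

Throughout, $C$ denotes absolute constants and logarithms are base 2.

**Theorem 1 (distribution-free law of large numbers).** Assume only that $M<\infty$, and put $\lambda_n=Cn^{-1/2}\log^4n$.

(a) For every $R>0$,
$$\mathbb E\sup_{|Y|\le R}\big|(F(Y)-M)-(F_n(Y)-M_n)\big|\le\lambda_nR\sqrt M .$$

(b) Every estimator $\hat Y$ with $F_n(\hat Y)\le F_n(\emptyset)$ satisfies
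$$\mathbb EF(\hat Y)-\inf F\le\lambda_nM+\mathbb E\big[F_n(\hat Y)-\inf F_n\big].$$
In particular, an empirical Fréchet mean has expected excess cost at most $\lambda_nM$.

Up to the logarithm, (a) is the bound that holds in Hilbert space.

**Theorem 2 (optimality).** For every $n$ and every estimator $\hat Y$, there is a law on diagrams with at most one point such that $M\le1$ and $\mathbb EF(\hat Y)-\inf F\ge1/(256\sqrt n)$.

**Theorem 3 (global computation).** Let $X_1,\dots,X_n$ be finite diagrams, let $N\ge4$ bound both $n$ and the total number of points, and let $0<\varepsilon<1$. A deterministic algorithm computes a diagram $\hat Y$ with
$$F_n(\hat Y)\le\inf F_n+\varepsilon M_n$$
in $N(\log N)^{O(\varepsilon^{-5})}\le 2^{O(\varepsilon^{-10})}N^{1+o(1)}$ arithmetic and rounding operations.

**Theorem 4 (other Wasserstein metrics).** Fix $p\in[1,\infty)$ and any norm on the plane. Replace $d^2$ in the definitions of $F,F_n,M,M_n$ by the $p$-th power of the associated $p$-Wasserstein distance. Then Theorem 1(b) holds with $\lambda_n=An^{-1/A}$, and Theorem 3 holds with time $N(\log N)^{(2/\varepsilon)^A}$. Here $A$ depends only on $p$ and the norm.

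To my knowledge these are the first convergence rate valid for all laws of finite second moment, and the first approximation scheme for the global Fréchet mean.

The errors are measured relative to the second moment $M$, not the variance $\inf F$. The algorithm's dependence on $\varepsilon$ is far from practical. Measuring error by excess cost is necessary: the example proving Theorem 2 rules out any distribution-free rate in the distance $d$.

### Method

We charge a fee for each matched pair and decompose $d^2$ according to the size of the fee. An exchange argument shows that each piece is local (§2). Monotonicity of optimal matchings then gives an entropy bound for local pieces that is independent of the number of points (§3).

The standard ingredients are Minty's parametrization of monotone relations [14], chaining, offset Rademacher processes [13], and shifted grids [3, 4, 8, 10].

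## 2. Localization

Write a point of a diagram as $x=(t_x,h_x)$, where $t_x$ is its coordinate along the diagonal and $h_x>0$ is its distance from the diagonal. Thus $|X|^2=\sum_{x\in X}h_x^2$. Repeated points count as distinct elements, and $\#$ denotes cardinality.

Matching $x$ with $y$, instead of sending both to the diagonal, saves
$$k(x,y)=h_x^2+h_y^2-\|x-y\|^2=2h_xh_y-(t_x-t_y)^2 .$$
For a fee $\tau\ge0$ define
$$G_\tau(X,Y)=\sup_\pi\sum_{(x,y)\in\pi}\big(k(x,y)-\tau\big),$$
where $\pi$ ranges over finite partial matchings between $X$ and $Y$. With $G=G_0$,
$$d(X,Y)^2=|X|^2+|Y|^2-G(X,Y).\tag{1}$$
By Cauchy–Schwarz,
$$\sum_{(x,y)\in\pi}h_xh_y\le|X||Y|,\qquad\text{so}\qquad0\le G_\tau(X,Y)\le2|X||Y|.\tag{2}$$

For $\tau>0$, only finitely many pairs have $k>\tau$. The supremum is therefore attained, and we always choose optimal matchings that use only such pairs.

Let $r$ range over $2^{\mathbb Z}$ and put $\Delta_r=G_{r^2}-G_{4r^2}\ge0$. Since $G_\tau\uparrow G$ as $\tau\downarrow0$, and $G_\tau=0$ for large $\tau$,
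$$G=\sum_r\Delta_r .$$

**Lemma 5 (exchange).** Let $E$ be the edge set of a finite bipartite graph with arbitrary real weights $k$. Let $g_\tau(E)$ be the maximum of $\sum(k-\tau)$ over matchings in $E$. Fix $\tau<\tau'$ and put $\Delta=g_\tau-g_{\tau'}$. Suppose $E_0\subset E$, and every matching in $E\setminus E_0$ whose weights all exceed $\tau$ has at most $\nu$ edges. Then
$$|\Delta(E)-\Delta(E_0)|\le(\tau'-\tau)\nu .$$

*Proof.* Let $\{\alpha,\beta\}=\{\tau,\tau'\}$. Take $\pi$ optimal for $g_\alpha(E)$ and $\pi_0$ optimal for $g_\beta(E_0)$, both using only weights above $\tau$. Their symmetric difference consists of alternating paths and cycles. At most $\nu$ of these contain an edge outside $E_0$.

Exchange the two matchings on those components. This turns $\pi$ into a matching in $E_0$, and $\pi_0$ into a matching in $E$. Their combined weight is unchanged, and their sizes change by opposite amounts of absolute value at most $\nu$. Hence
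$$g_\alpha(E)+g_\beta(E_0)\le g_\alpha(E_0)+g_\beta(E)+(\tau'-\tau)\nu .$$
The two choices of $(\alpha,\beta)$ prove the lemma. ∎

Fix $K=2^\kappa\ge2$. For an interval $Q\subset\mathbb R$ define the *box*
$$B_r(Q)=Q\times\big(r/(2K),\,Kr\big],$$
and put
$$\Delta_r^Q(X,Y)=\Delta_r\big(X\cap B_r(Q),\,Y\cap B_r(Q)\big).$$
We call $B_r(\mathbb R)$ a *band* and write $X^r=X\cap B_r(\mathbb R)$. Each $X^r$ is finite, and each point lies in $2\kappa+1$ bands. For $\Gamma\subset\mathbb R$ put
$$W_r(X;\Gamma)=\sum_{x\in X^r}h_x^2\,\frac{r^2}{r^2+\operatorname{dist}(t_x,\Gamma)^2}.$$
For discrete $\Gamma$ we have $W_r(X;\Gamma)\le\sum_{c\in\Gamma}W_r(X;c)$.

**Lemma 6.**

(a) $\sum_r|\Delta_r(X,Y)-\Delta_r^{\mathbb R}(X,Y)|\le4K^{-2}(|X|^2+|Y|^2)$.

(b) If $Q$ is cut at the points of a discrete set $\Gamma$ into intervals $Q_l$, then
$$\Big|\Delta_r^Q(X,Y)-\sum_l\Delta_r^{Q_l}(X,Y)\Big|\le6\sqrt{W_r(X;\Gamma)\,W_r(Y;\Gamma)} .$$

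(c) If $\Lambda$ is an arithmetic progression of spacing at least $2r/3$, then $\sum_{c\in\Lambda}W_r(X;c)\le6|X^r|^2$.

*Proof.* We apply Lemma 5 to the graph of pairs with $k>r^2$.

(a) Delete all edges at points with $h>Kr$. This changes $\Delta_r$ by at most $3r^2$ per such point. Points with $h\le r/(2K)$ then have no remaining edges, so the result is $\Delta_r^{\mathbb R}$. A point of height $h$ is charged $\sum_{r<h/K}3r^2\le4h^2/K^2$ in total.

(b) Delete the edges joining different intervals $Q_l$. Both ends of such an edge have $t$-coordinate within $|t_x-t_y|$ of $\Gamma$. Moreover $k>r^2$ gives
$$r^2\le2h_xh_y\,\frac{r^2}{r^2+(t_x-t_y)^2}.$$
By Cauchy–Schwarz, a matching of $\nu$ deleted edges satisfies $\nu r^2\le2\sqrt{W_r(X;\Gamma)W_r(Y;\Gamma)}$.

(c) Comparison with an integral gives $\sum_{c\in\Lambda}r^2/(r^2+(t-c)^2)\le1+3\pi/2<6$. ∎

Choose any shifts $s_r\in\mathbb R$. For $L\in\{1,2,4,\dots,K\}$, let $\mathcal Q_{r,L}$ be the partition of $\mathbb R$ into the intervals $s_r+Lr[l,l+1)$, $l\in\mathbb Z$. Parts (a) and (b) give the basic approximation
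$$\Big|G(X,Y)-\sum_r\sum_{Q\in\mathcal Q_{r,K}}\Delta_r^Q(X,Y)\Big|\le e(X)+e(Y),\tag{3}$$
where
$$e(X)=4K^{-2}|X|^2+3\sum_rW_r(X;\,s_r+Kr\mathbb Z).$$

## 3. An entropy bound

In §§3–4, $K$ is the power of two with $n\le K<2n$.

**Lemma 7.** Let $B=B_r(Q)$, where $Q$ has length $Lr$ and $1\le L\le K$. Let $X_1,\dots,X_n$ be diagrams in $B$. Let $\tau\ge r^2$, $R>0$ and $\theta\in[1/n,1]$. There is a set $V\subset\mathbb R^n$ with
$$\log\#V\le CL\theta^{-1}\log^4n$$
such that, for every diagram $Y\subset B$ with $|Y|\le R$, some $v\in V$ satisfies
$$|G_\tau(X_i,Y)-v_i|\le C\theta R|X_i|\qquad\text{for all }i.$$

The exponent in $\theta^{-1}$ is essential for the rate in Theorem 1. Simply rounding points to a planar grid of mesh $\theta$ would give $\theta^{-2}$.

*Proof.* Rescale so that $r=1$. Empty $X_i$ can be ignored by taking $v_i=0$. A pair with $k(x,y)>\tau$ has $2h_xh_y\ge1+(t_x-t_y)^2$, and hence
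$$1\le2h_xh_y,\qquad|t_x-t_y|\le h_xh_y.\tag{4}$$

Fix $Y$ and a nonempty index set $I$. Put $w_i=1/(\#I\cdot|X_i|)$ for $i\in I$. In Steps 1–3 we construct a diagram $Z\subset B$ with $|Z|\le R$, occupying at most $J=CL\theta^{-1}\log^2n$ distinct locations, such that
$$G_\tau(X_i,Z)\le G_\tau(X_i,Y)+2\theta R|X_i|\qquad\text{for all }i\le n,\tag{5}$$
$$\sum_{i\in I}w_i\big(G_\tau(X_i,Y)-G_\tau(X_i,Z)\big)\le5\theta R.\tag{6}$$

**Step 1: averaging the optimal matchings.** For $i\in I$, take a matching $\pi_i$ optimal for $G_\tau(X_i,Y)$. For $y\in Y$, let $x_i(y)$ be its partner in $\pi_i$, if it has one. With sums over those $i\in I$ for which $y$ is matched, define
$$\varphi_y(z)=\sum w_i\big(k(x_i(y),z)-\tau\big),$$
$$a_y=\sum w_ih_{x_i(y)},\qquad u_y=\sum w_i(t_{x_i(y)}-t_y),\qquad b_y=\sum w_i .$$
Expanding $k$ gives
$$\varphi_y(z)-\varphi_y(y)=2a_y(h_z-h_y)+2u_y(t_z-t_y)-b_y(t_z-t_y)^2 .$$
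By (4) and the definition of $k$,
$$b_y\le2a_yh_y,\qquad|u_y|\le a_yh_y,\qquad\varphi_y(y)\le2a_yh_y .$$
Minkowski's inequality gives $(\sum_ya_y^2)^{1/2}\le\sum_iw_i|X_i|=1$. Therefore $\sum_ya_yh_y\le R$.

Interchanging $y$ and $y'$ in $\pi_i$ cannot increase its value, whether or not they are matched. Thus
$$D(y,y'):=\varphi_y(y)+\varphi_{y'}(y')-\varphi_y(y')-\varphi_{y'}(y)\ge0 .$$
Writing $\delta$ for the value at $y$ minus the value at $y'$, we have
$$D(y,y')=2\,\delta a\,\delta h+2\,\delta u\,\delta t+(b_y+b_{y'})(\delta t)^2.\tag{7}$$

**Step 2: partitioning $Y$.** Discard each $y$ with $a_yR/h_y\notin[1/n,n]$. Such a point has $a_yh_y\le h_y^2/(nR)+Ra_y^2/n$. Hence the discarded points satisfy
$$\sum_{y\text{ discarded}}\varphi_y(y)\le4R/n\le4\theta R .\tag{8}$$

Group the remaining points into classes defined by
$$h_y\in[\eta,2\eta),\qquad a_y\in[\alpha,2\alpha),\qquad t_y\in[s,s+1),$$
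where $\eta,\alpha\in2^{\mathbb Z}$ and $s\in\mathbb Z$. There are at most $CL\log^2n$ nonempty classes. Within a class put
$$\xi_y=\Big(t_y-s,\ \frac{h_y}\eta\Big),\qquad\zeta_y=\Big(\frac{u_y}{\alpha\eta}+8(t_y-s),\ \frac{a_y}\alpha\Big).$$
Since $|u_y|\le4\alpha\eta$, these vectors are bounded by an absolute constant. Since $b_y\le8\alpha\eta$, (7) gives
$$0\le D(y,y')\le2\alpha\eta\;\delta\xi\cdot\delta\zeta .$$

Split each class into at most $C/\theta$ cells, on each of which $\xi+\zeta$ has diameter at most $\sqrt\theta$. Within a cell, $|\delta\xi|^2+2\,\delta\xi\cdot\delta\zeta\le\theta$, and both terms are nonnegative. So any two points of one cell satisfy
$$(t_y-t_{y'})^2\le\theta,\qquad D(y,y')\le\theta\alpha\eta\le\theta a_yh_y.\tag{9}$$

**Step 3: collapsing the cells.** Form $Z$ by replacing each cell $S$ with $\#S$ copies of its Euclidean centroid $z_S$. Convexity gives $Z\subset B$ and $|Z|\le R$. For every $x$,
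$$0\le k(x,z_S)-\frac1{\#S}\sum_{y\in S}k(x,y)\le\theta,\tag{10}$$
because the middle expression equals the variance of $t$ on $S$.

To prove (5), take an optimal matching of $X_i$ with $Z$. By (2) and (4), it has at most $2R|X_i|$ pairs. Transfer it to $Y$ using a uniformly random bijection from the copies of $z_S$ to $S$, for each cell. By (10), each pair loses at most $\theta$ in expectation. This proves (5).

To prove (6), transfer each $\pi_i$ to $Z$, omitting the discarded points. By (10),
$$\sum_{i\in I}w_iG_\tau(X_i,Z)\ge\sum_S\sum_{y\in S}\varphi_y(z_S)\ge\sum_S\frac1{\#S}\sum_{y,y'\in S}\varphi_y(y').$$
The last expression equals
$$\sum_S\sum_{y\in S}\varphi_y(y)-\sum_S\frac1{2\#S}\sum_{y,y'\in S}D(y,y').$$
By (9), the subtracted term is at most $\theta R/2$. Also $\sum_{y\in Y}\varphi_y(y)=\sum_{i\in I}w_iG_\tau(X_i,Y)$. Together with (8), this proves (6).

**Step 4: approximating every coordinate.** By (5) and (6), the numbers
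$$\frac{G_\tau(X_i,Y)-G_\tau(X_i,Z)}{|X_i|}+2\theta R\qquad(i\in I)$$
are nonnegative with mean at most $7\theta R$. So at least half of them are at most $14\theta R$.

Start with all indices, remove those satisfying this bound, and repeat the construction on the rest. We obtain at most $1+\log n$ diagrams $Z_1,Z_2,\dots$. Because each satisfies (5) for *all* $i$,
$$\Big|G_\tau(X_i,Y)-\max_jG_\tau(X_i,Z_j)\Big|\le12\theta R|X_i|\qquad\text{for all }i.\tag{11}$$

**Step 5: counting.** Extend $G_\tau(X_i,\cdot)$ to real multiplicities by allowing fractional matchings. This agrees with the original definition for integer multiplicities, by integrality of the bipartite matching polytope. The bounds (2) remain valid.

Round each $Z_j$ as follows, writing $\omega$ for the multiplicity of a location.

1. Round $t$ down to a multiple of $1/n$, and $h$ down to a power of $1+1/n$. By (4), if $k(x,z)>\tau$ before or after this move, then $k(x,z)$ changes by at most $Ch_xh_z/n$.
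2. Delete locations with $\omega h^2<R^2/(Jn^2)$. The deleted part has norm at most $R/n$.
3. Decrease each remaining $\omega$, by a factor at most $1+1/n$, so that $\omega h^2/R^2$ is a power of $1+1/n$. Scaling a fractional matching shows that $G_\tau$ decreases by at most this factor.

By (2), each operation changes $G_\tau(X_i,Z_j)$ by at most $CR|X_i|/n$. There are $n^{O(1)}$ possibilities for a rounded location together with its multiplicity. Thus there are at most $\exp(CJ\log^2n)$ possible rounded lists $(Z_j)$. Let $V$ consist of the corresponding vectors of maxima in (11). ∎

## 4. Proof of Theorem 1

Condition on $X_1,\dots,X_n$, and let $\sigma_i$ be independent uniform signs. For $v\in\mathbb R^n$ write $\langle\sigma,v\rangle=\frac1n\sum\sigma_iv_i$ and $\|v\|_n^2=\frac1n\sum v_i^2$.

**Lemma 8.** Let $B=B_r(Q)$ with $Q\in\mathcal Q_{r,L}$, and put $m^2=P_n|X\cap B|^2$. Define $f(Y)\in\mathbb R^n$ by
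$$f_i(Y)=\begin{cases}\Delta_r^Q(X_i,Y),&L=1,\\ (\Delta_r^Q-\Delta_r^{Q'}-\Delta_r^{Q''})(X_i,Y),&L\ge2,\end{cases}$$
where $Q',Q''$ are the halves of $Q$. With $\mu=Cn^{-1/2}\log^2n$, the variable
$$\Xi=\sup_{Y\in\mathcal D}\Big\{|\langle\sigma,f(Y)\rangle|-\mu\big(L\|f(Y)\|_n+|Y\cap B|^2\big)\Big\}\ge0$$
satisfies $\mathbb E_\sigma\Xi\le\mu m^2$.

*Proof.* We may assume $Y\subset B$ and $m>0$. Each $f_i$ is a signed sum of at most six terms of the kind covered by Lemma 7. By (2), $\|f(Y)\|_n\le12m|Y|$. If $|Y|>nm$, then $|\langle\sigma,f(Y)\rangle|\le12|Y|^2/n\le\mu|Y|^2$. So it suffices to consider $|Y|\le nm$.

Let $R$ range over $m,2m,4m,\dots$, up to $2nm$, and let $0\le\ell\le\ell_*=\lfloor\log n\rfloor$. Lemma 7 gives a set $V_{R,\ell}$ that approximates $\{f(Y):|Y|\le R\}$ within $C2^{-\ell}Rm$ in $\|\cdot\|_n$, with
$$\log\#V_{R,\ell}\le CL2^\ell\log^4n .$$
Put $V_{R,-1}=\emptyset$. By Hoeffding's inequality and a union bound, with probability at least $1-n^{-2}$,
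$$|\langle\sigma,v-v'\rangle|\le C\|v-v'\|_n\sqrt{L2^\ell/n}\,\log^2n\tag{12}$$
for all $R$ and $\ell$, all $v\in V_{R,\ell}$, and all $v'\in V_{R,\ell-1}\cup\{0\}$.

Assume (12) and fix $Y$. Take the least allowed $R\ge|Y|$, so that $Rm\le R^2\le m^2+4|Y|^2$. Let $\ell_0\le\ell_*$ be largest with $\|f(Y)\|_n\le12\cdot2^{-\ell_0}Rm$.

Choose approximants $v_\ell\in V_{R,\ell}$ to $f(Y)$. Telescoping along $0,v_{\ell_0},\dots,v_{\ell_*},f(Y)$ gives
$$|\langle\sigma,f(Y)\rangle|\le C\frac{\log^2n}{\sqrt n}\,Rm\sqrt{L2^{-\ell_0}}+\frac{CRm}n .$$
Either $\|f(Y)\|_n>6\cdot2^{-\ell_0}Rm$, or $\ell_0=\ell_*$ and $L2^{-\ell_0}\le4$. In both cases
$$Rm\sqrt{L2^{-\ell_0}}\le Rm+L2^{-\ell_0}Rm\le5Rm+L\|f(Y)\|_n .$$

For a sufficiently large constant in $\mu$, it follows that $\Xi\le\mu m^2/2$ whenever (12) holds. In every case $\Xi\le12nm^2$, so the failure event contributes at most $12m^2/n\le\mu m^2/2$. ∎

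**Summing over boxes.** Take the shifts $s_r=jr$, where $j\in\{0,\dots,K-1\}$. Write $f^{r,Q}$ and $\Xi^{r,Q}$ for the objects of Lemma 8. Telescoping over dyadic subintervals gives
$$\sum_{Q\in\mathcal Q_{r,K}}\Delta_r^Q(X_i,Y)=\sum_L\sum_{Q\in\mathcal Q_{r,L}}f_i^{r,Q}(Y).$$
Let $\mathbf G(Y)=(G(X_i,Y))_{i\le n}$. By (3), for every $Y$ and $j$,
$$|\langle\sigma,\mathbf G(Y)\rangle|\le\sum_{r,L,Q}\Big(\Xi^{r,Q}+\mu|Y\cap B_r(Q)|^2+\mu L\|f^{r,Q}(Y)\|_n\Big)+e(Y)+P_ne(X).\tag{13}$$
We average this inequality over $j$ and bound its terms.

First, each point lies in $(\kappa+1)(2\kappa+1)$ of the boxes. Therefore
$$\sum\mathbb E_\sigma\Xi^{r,Q}\le C\kappa^2\mu M_n,\qquad\sum|Y\cap B_r(Q)|^2\le C\kappa^2|Y|^2 .$$

Second, if $c$ is the midpoint of $Q$, then
$$|f_i^{r,Q}(Y)|\le6\sqrt{W_r(X_i;c)W_r(Y;c)} .$$
For $L\ge2$ this is Lemma 6(b). For $L=1$ it follows from (2), because $r^2/(r^2+(t-c)^2)\ge4/5$ on $Q$. Hence
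$$\|f^{r,Q}(Y)\|_n\le3\big(P_nW_r(X;c)+W_r(Y;c)\big).$$
The midpoints lie in $Lr/2+r\mathbb Z$, and each point of this progression is a midpoint for a fraction $1/L$ of the shifts. This cancels the factor $L$. By Lemma 6(c),
$$\operatorname{avg}_j\sum_{Q\in\mathcal Q_{r,L}}L\|f^{r,Q}(Y)\|_n\le18\big(P_n|X^r|^2+|Y^r|^2\big).$$
The sum over $r$ and $L$ is at most $C\kappa^2(M_n+|Y|^2)$.

Third, the $K$ sets $jr+Kr\mathbb Z$ partition $r\mathbb Z$. So Lemma 6(c) gives $\operatorname{avg}_je(Y)\le C\kappa|Y|^2/K$, and likewise for each $X_i$.

The variables $\Xi^{r,Q}$ do not depend on $Y$. With $\lambda=C\kappa^2\mu\le Cn^{-1/2}\log^4n$, we conclude that
$$\mathbb E_\sigma\sup_Y\big\{|\langle\sigma,\mathbf G(Y)\rangle|-\lambda|Y|^2\big\}\le\lambda M_n.\tag{14}$$

**Conclusion.** Put $U(Y)=P_nG(X,Y)-\mathbb EG(X,Y)$. By (1),
$$U(Y)=(F(Y)-M)-(F_n(Y)-M_n).$$
This is continuous in $Y$, so the suprema below are measurable. Symmetrization and (14) give
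$$\mathbb E\sup_Y\big\{|U(Y)|-2\lambda|Y|^2\big\}\le2\lambda M.\tag{15}$$

Dividing all heights in $X$ by $\beta>0$ and multiplying those in $Y$ by $\beta$ leaves $G(X,Y)$ unchanged. Applying (15) to the rescaled law gives
$$\mathbb E\sup_{|Y|\le R}|U(Y)|\le2\lambda(\beta^2R^2+M/\beta^2).$$
Optimizing over $\beta$ proves (a).

For (b), the triangle inequality gives $|\hat Y|\le F_n(\hat Y)^{1/2}+M_n^{1/2}\le2M_n^{1/2}$. So (15) yields $\mathbb E|U(\hat Y)|\le10\lambda M$. For any fixed $Y$,
$$F(\hat Y)-F(Y)\le F_n(\hat Y)-\inf F_n+U(\hat Y)-U(Y),$$
and $\mathbb EU(Y)=0$. Take expectations and then let $F(Y)$ tend to $\inf F$. ∎

## 5. Proof of Theorem 2

Let $x_\pm=(\pm\frac12,1)$. Let $\rho_q$ give probability $q/2$ to each of $\{x_+\}$ and $\{x_-\}$, and probability $1-q$ to $\emptyset$. Then $M=q$ and
$$F(Y)=q+|Y|^2-\frac q2\big(G(\{x_+\},Y)+G(\{x_-\},Y)\big).$$

Say that $Y$ has *type I* if a single element $(t,h)$ of $Y$ is an optimal partner for both $x_+$ and $x_-$. Otherwise it has *type II*. The type does not depend on $q$.

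For type I,
$$F(Y)\ge q+h^2-2qh+q\big(t^2+\tfrac14\big)\ge q-q^2+q/4=:A_q .$$
For type II, at most two distinct elements are used, and each contributes at least $h^2-qh\ge-q^2/4$. Thus $F(Y)\ge q-q^2/2=:B_q$.

The diagrams $\{(0,q)\}$ and $\{(\frac12,\frac q2),(-\frac12,\frac q2)\}$ have cost at most $A_q$ and $B_q$ respectively. Hence $\inf F=\min(A_q,B_q)$, and
$$A_q-B_q=\tfrac q2\big(\tfrac12-q\big).$$

Take $q=\frac12\pm\gamma$ with $\gamma=1/(8\sqrt n)$. The two laws have opposite optimal types, and the wrong type has excess cost at least $\gamma/8$.

The Kullback–Leibler divergence, in nats, between the two laws of the sample is at most $4n\gamma^2/(\frac14-\gamma^2)\le\frac13$. By Pinsker's inequality, their total variation distance is below $\frac12$. So under one of the two laws, $\hat Y$ has the wrong type with probability at least $\frac14$. Its expected excess cost is then at least $\gamma/32=1/(256\sqrt n)$. ∎

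The two laws have unique means, and the distance between these means is bounded below independently of $n$. Thus no estimator converges in $d$ uniformly over laws with $M\le1$.

## 6. Proof of Theorem 3

Choose $K=2^\kappa$ of order $\varepsilon^{-1}\log(2/\varepsilon)$, with a sufficiently large constant. It suffices to achieve error $C\kappa M_n/K$.

**Discretization.** For each $b\in\mathbb Z$, call the points of $(2^b/K)\mathbb Z^2$ with height in $[2^b,2^{b+1})$ *sites*. Rounding both coordinates down moves a point of height $h$ to a site within distance $\sqrt2h/K$.

Rounding the input in this way changes $\sqrt{F_n}$ uniformly by at most $\sqrt{2M_n}/K$. It therefore changes any value $F_n(Y)=O(M_n)$ by $O(M_n/K)$. So we may assume that the input lies on sites.

Take $Y_0$ with $F_n(Y_0)\le\min(M_n,\ \inf F_n+M_n/K)$. Then $|Y_0|\le2\sqrt{M_n}$. Modify $Y_0$ in three steps.

1. Round its points to sites.
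2. Cap every multiplicity at $N$. This cannot increase $F_n$, since no matching uses more than $N$ copies of a site.
3. Keep only the leading $2\kappa+1$ binary digits of each multiplicity. This deletes a fraction at most $K^{-2}$ at each site, so it moves the diagram by at most $|Y_0|/K$.

The resulting diagram $Y_1$ satisfies
$$|Y_1|\le2\sqrt{M_n},\qquad F_n(Y_1)\le\inf F_n+CM_n/K .$$
Its multiplicities belong to an explicit set $\mathcal A$ of at most $CK^2\log N$ nonnegative integers.

**A local objective.** Choose a power of two $T$ such that $T\ge Kr$ for every $r$ whose band meets an input diagram or $Y_1$. The bound on $|Y_1|$ lets us do this without knowing $Y_1$.

For each $j\in\{0,\dots,K\}$, use the common shift $s_r=jT/(K+1)$ at all scales, and define
$$\Psi_j(Y)=M_n+|Y|^2+e(Y)+P_ne(X)-\sum_r\sum_{Q\in\mathcal Q_{r,K}}P_n\Delta_r^Q(X,Y).$$
By (1) and (3),
$$F_n(Y)\le\Psi_j(Y)\le F_n(Y)+2e(Y)+2P_ne(X).\tag{16}$$

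Since $K+1$ is odd, for each $r\le T/K$ the $K+1$ sets $s_r+Kr\mathbb Z$ partition a progression of spacing $Kr/(K+1)$. Lemma 6(c) and averaging over $j$ show that some $j$ satisfies
$$\Psi_j(Y_1)\le\inf F_n+C\kappa M_n/K .$$

Call a box $B_r(Q)$, $Q\in\mathcal Q_{r,K}$, *active* if it contains an input point. There are $O(\kappa N)$ active boxes, and only they contribute to the last sum in $\Psi_j$. Deleting the points of $Y$ that lie in no active box cannot increase $\Psi_j$.

It therefore suffices to minimize each $\Psi_j$ over assignments of multiplicities in $\mathcal A$ to the sites in active boxes, and to return the assignment of smallest value. By (16), this diagram has the required cost.

**Dynamic programming.** Fix $j$. Because the shift is common to all scales, the intervals of the boxes are nested or disjoint. Let the parent of an active box be the active box with the smallest interval strictly containing its own. This defines a forest, which can be built by sorting the intervals.

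A site lies in one box at each of $2\kappa+1$ consecutive scales. Hence the active boxes containing it form a path in the forest. Apart from a constant, $\Psi_j$ is a sum of single-site terms and terms depending on the sites of one box. So the forest is a tree decomposition of the objective.

Process it from the leaves. For each assignment on a box, store the least total cost of its subtree, minimizing over the children's assignments that agree on shared sites. Count each single-site term in the highest active box containing that site. This finds an exact minimizer.

Summing a geometric series over $b$ shows that a box contains $O(K^4)$ sites. It thus has at most $(CK^2\log N)^{O(K^4)}$ assignments.

Only $O(\kappa N)$ pairs $(i,B)$ have $X_i\cap B\ne\emptyset$. For each such pair and each assignment, evaluating $\Delta_r^Q$ requires two transportation problems on $O(K^4)$ nodes. The total time over all shifts is
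$$N(K\log N)^{O(K^4)}=N(\log N)^{O(\varepsilon^{-5})}.$$
The second bound in the theorem follows from $(\log N)^a\le2^{a^2+(\log\log N)^2}$. ∎

## 7. Proof of Theorem 4

In this section constants may depend on $p$ and the norm. Let $h$ be the distance to the diagonal in that norm, and put $[X]=\sum_xh_x^p$. Then $d_p(X,Y)^p=[X]+[Y]-G(X,Y)$, where now
$$k(x,y)=h_x^p+h_y^p-\|x-y\|^p .$$
Let $h_-\le h_+$ be the two heights of a pair. Since $\|x-y\|\ge h_+-h_-$,
$$k\le(p+1)h_-h_+^{p-1}.$$
Moreover, $k>0$ implies $|t_x-t_y|\le Ch_+$.

**Localization.** Use $\Delta_r=G_{r^p}-G_{(2r)^p}$, the bands
$$\frac r{(p+1)K^{p-1}}<h\le Kr,$$
and the cuts $\Gamma_r=s_r+K^2r\mathbb Z$. Each point lies in $O(\kappa)$ bands.

Once the points above a band are deleted, those below it have no edges of weight exceeding $r^p$. A remaining edge that crosses a cut has $r^p\le h_x^p+h_y^p$, and both its ends lie within $CKr$ of that cut. Lemma 5 therefore gives the analogue of (3), with
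$$e(X)=CK^{-p}[X]+C\sum_r\ \sum_{x\in X^r:\ \operatorname{dist}(t_x,\Gamma_r)\le CKr}h_x^p .$$
Averaging over shifts that are equally spaced modulo $K^2r$, with spacing at most $r$, gives $\operatorname{avg}e(X)\le C\kappa[X]/K$.

Rounding to sites moves $X$ by at most $C[X]^{1/p}/K$. So rounding both diagrams changes $G$ by at most $C([X]+[Y])/K$. Each box has $J\le K^{O(1)}$ sites.

**Algorithm.** Section 6 now applies, using $K^2+1$ common shifts and keeping $\lceil p\kappa\rceil+1$ binary digits of each multiplicity. The time is $N(K\log N)^{K^{O(1)}}$.

**Rate.** Round all diagrams to sites, and fix a box $B=B_r(Q)$. Identify $Y\cap B$ with its multiplicity vector $y\in\mathbb Z_{\ge0}^J$. Put $N_i=\#(X_i\cap B)$ and $\bar N=\frac1n\sum N_i$. We may assume $\bar N>0$.

By Lemma 5, $f_i(y)=\Delta_r^Q(X_i,Y)$ is $Cr^p$-Lipschitz in $\ell_1$, and
$$0\le f_i(y)\le Cr^p\min(\|y\|_1,N_i).$$
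If $\|y\|_1>n\bar N$, this gives $|\langle\sigma,f(y)\rangle|\le Cr^p\|y\|_1/n$.

For the remaining $y$, let $R$ range over $\bar N,2\bar N,4\bar N,\dots$, up to $2n\bar N$. The vectors with $\|y\|_1\le R$ have an $(R/n)$-net of size at most $(3n)^J$. Hoeffding's inequality and a union bound show that, with probability at least $1-n^{-2}$,
$$|\langle\sigma,f(y)\rangle|\le Cr^p(\|y\|_1+\bar N)\sqrt{J\log n/n}\qquad\text{for all }y .$$
On the failure event the left side is still at most $Cr^p\bar N$.

Throughout the band, $r^p\le K^{O(1)}h^p$. Summing over boxes and averaging over the shifts $s_r=jr$, $0\le j<K^2$, gives (14) with $[Y]$ in place of $|Y|^2$ and
$$\lambda=K^{O(1)}\sqrt{\log n/n}+C\kappa/K .$$
Take $K$ comparable to a sufficiently small power of $n$. The proof of Theorem 1(b) then applies, using $[\hat Y]\le2^pM_n$. ∎
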